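\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Optimal RF coupling of a Bose-Einstein condensate in a TOP trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotating bias field of a TOP trap modulates the radio frequency (RF) resonance of a condensate, with a modulation index that rises from zero on the axis to a large value $\beta$ at the edge of the cloud. We determine how weak the RF field can be if it is to overcome this inhomogeneity. Within the five-level Rabi model of Martin {\it et al}, we prove that any continuous pattern of spin rotations, such as a uniform mixture or a vortex, can be produced to any fixed accuracy with a peak Rabi frequency of order $\sqrt{\beta}/T$. The duration $T$ need only span of order $\ln\beta$ rotations of the bias field. No waveform has a better scaling, and long trains of identical pulses need order $\beta/T$ for a uniform rotation. For uniform coupling we also find the optimal constant for the rms field. Static shifts omitted from the model can be compensated at a logarithmic cost.
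\end{abstract}

\maketitle

\section{Introduction}

RF transitions between Zeeman states are widely used to prepare condensate mixtures and to extract atom-laser pulses \cite{Mewes}. Martin {\it et al} \cite{Martin} showed that in a time-averaged orbiting potential (TOP) trap \cite{Petrich} the coupling varies strongly across the cloud. For their apparatus, they estimated that uniform coupling would take a pulse much shorter than 2~$\mu$s or much stronger than 0.85~G. In magnetic resonance of spinning solids, periodic detunings are handled with synchronised pulse trains \cite{Caravatti,Vitzthum}, short intense sweeps \cite{Kervern}, and weak sweeps through one or several sidebands \cite{Pell,Multi}. Static detunings are handled with mutually refocusing chirps \cite{Bohlen,Khaneja}, and spin ensembles with static detuning are known to be approximately controllable \cite{Li,Beauchard}. Spatial patterns can be written with time-dependent gradients \cite{Pauly}, and vortices with a rotating detuning \cite{Williams} or a structured coupling field \cite{Ruostekoski}. As far as we know, none of this work establishes the least RF field needed when the detuning is periodic in time.

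Here we find that field for the model of \cite{Martin}. The inhomogeneity costs a factor $\sqrt{\beta}$ in peak amplitude, where hard pulses and synchronised trains pay a factor $\beta$. The same scaling holds for any prescribed spatial pattern of populations and phases that a spin rotation can generate. The main new ingredient is a set of seven chirps whose large, curved phase fronts add up exactly to a plane. All of our results are analytical.

We start from the equations of \cite{Martin}, which make the rotating wave approximation and neglect atomic motion, mean-field effects and the quadratic Zeeman shift. Up to a multiple of the identity, the $F=2$ Hamiltonian is
\[
H/\hbar=-\Delta F_z+\frac{1}{2}(uF_++u^*F_-),\qquad
\Delta=\Delta_0(x\cos\phi+y\sin\phi).
\]
Here $\phi=\omega t$ is the angle of the bias field, $(x,y)$ is the radial position scaled to the closed unit disc $D$, and $\Delta_0$ is the largest detuning in the cloud. The waveform $u(t)$ is half the Rabi frequency $\Omega(t)$ of \cite{Martin}. It may be any bounded complex function, but is the same for all atoms. The modulation index is $\beta=\Delta_0/\omega$, which was $210~{\rm kHz}/7~{\rm kHz}=30$ in the experiment. Pulses last a whole number $N$ of periods, $T=2\pi N/\omega$.

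Since $H$ is linear in the spin, the evolution is a rotation and can be calculated for spin $1/2$ \cite{Majorana}. In the interaction picture of the detuning, the propagator $U(x,y)\in{\rm SU}(2)$ obeys
\begin{equation}
\fl \partial_\phi U=X[(u/\omega)\rme^{-\rmi\chi}]\,U,\qquad
\chi=\beta(x\sin\phi-y\cos\phi),\qquad
X[f]=-\frac{\rmi}{2}\left(\begin{array}{cc}0&f\\ f^*&0\end{array}\right).
\label{eq:model}
\end{equation}
An atom starting in $|2,2\rangle$ is tipped through the angle $\vartheta(U)=2\arccos|U_{11}|$. The change in $m_F$ is then binomially distributed, with four trials of probability $\sin^2(\vartheta/2)$. We measure errors by the rotation angle $d(U,V)\in[0,2\pi]$ of $UV^{-1}$. In the operator norm $\|U-V\|=2\sin(d/4)$, so that $2\|U-V\|\le d\le\pi\|U-V\|$. The triangle inequality on the sphere gives $\vartheta(UV)\le\vartheta(U)+\vartheta(V)$ and $|\vartheta(U)-\vartheta(V)|\le d(U,V)$.

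A {\it pattern} is a continuous map $W:D\to{\rm SU}(2)$. A waveform {\it produces} $W$ to accuracy $\epsilon$ if, everywhere on $D$,
\[
d\left(U,\ \rme^{\rmi\nu\beta y\sigma_z/2}\,W\,\rme^{-\rmi\nu\beta y\sigma_z/2}\right)\le\epsilon .
\]
We treat both $\nu=1$ and $\nu=0$. With $\nu=1$ the pattern is written in the original frame, and $W=\exp X[\Theta]$ reproduces an ideal instantaneous pulse of angle $\Theta$. With $\nu=0$ it is written in the frame that follows the micromotion, so the transferred atoms do not receive the mean momentum kick that such a pulse leaves behind. The pattern $\exp X[\Theta(x\pm\rmi y)^\ell]$, for example, then puts a vortex of winding number $\ell$ into $|2,1\rangle$. We measure the strength of a waveform by
\[
A_{\rm pk}=T\sup|u|,\qquad
A_{\rm rms}=\left(T\int_0^T|u|^2\,\rmd t\right)^{1/2}\le A_{\rm pk}.
\]
Without any inhomogeneity, a rotation through $\Theta$ would need $A_{\rm pk}=A_{\rm rms}=\Theta$. We prove three results.

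\medskip\noindent
(I) {\it For every pattern $W$ and every $\epsilon>0$ there is a constant $C$ such that, for all $\beta\ge2$ and $N\ge C\ln\beta$, some waveform produces $W$ to accuracy $\epsilon$ with}
\begin{equation}
A_{\rm pk}\le C\sqrt{\beta}.
\label{eq:upper}
\end{equation}
{\it Conversely, for all $\beta$ and $N$, every waveform satisfies}
\begin{equation}
A_{\rm pk}\ge A_{\rm rms}\ge0.52\,\sqrt{\beta}\,\langle\vartheta(U)^2\rangle^{1/2},
\label{eq:lower}
\end{equation}
{\it where the brackets denote the average over the area of $D$.}

\medskip\noindent
(II) {\it Fix $0<\epsilon<\Theta\le\pi$ and $\nu=1$. As $\beta\to\infty$ and $N/\beta\to\infty$, the waveforms that produce the uniform rotation $\exp X[\Theta]$ to accuracy $\epsilon$ have}
\begin{equation}
\inf A_{\rm rms}=(\Theta-\epsilon)\sqrt{2\beta}\,[1+o(1)].
\label{eq:sharp}
\end{equation}
{\it The same holds if we require only that $|\vartheta(U)-\Theta|\le\epsilon$ on $D$.}

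\medskip\noindent
(III) {\it Add to $\Delta$ a term $\omega[\zeta+\kappa(\phi,x,y)]$. Here $\zeta$ is a static shift ranging over a fixed interval $[-\zeta_0,\zeta_0]$, and $\kappa$ is a fixed smooth real function, $2\pi$-periodic in $\phi$ with zero mean. For all sufficiently large $\beta$, any given continuous pattern $W(x,y,\zeta)$ can be produced to any given accuracy with $N=O(\ln\beta)$ and $A_{\rm pk}=O(\sqrt{\beta}\,(\ln\beta)^{3/2})$.}

\medskip
The lower bounds are derived in section~\ref{sec:limits}, the matching waveforms in section~\ref{sec:design}, and (III) in section~\ref{sec:real}. Throughout, $c$ denotes positive constants independent of $\beta$, $N$ and position.

\section{Limits on coupling in the TOP trap}
\label{sec:limits}

We begin with a static gradient, for which the relevant bound is a form of the trace formula of inverse scattering \cite{Epstein}. Let $V(\lambda)$ be the propagator of $\partial_sV=X[q(s)\rme^{-\rmi\lambda s}]V$ over a finite interval, with $q$ bounded. Then
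\begin{equation}
\int_{-\infty}^{\infty}\vartheta(V(\lambda))^2\,\rmd\lambda\le2\pi\int|q|^2\,\rmd s .
\label{eq:trace}
\end{equation}
To recall the proof, write the first column of $V$ as $(a,\rme^{\rmi\lambda s}b)$, so that $a'=-\rmi qb/2$ and $b'=-\rmi\lambda b-\rmi q^*a/2$. The final value of $a$ is entire in $\lambda$. For ${\rm Im}\,\lambda\le0$ the sum $|a|^2+|b|^2$ cannot grow, so $|a|\le1$ there. At $\lambda=-\rmi\eta$ with $\eta\to\infty$ we have $b=O(1/\eta)$, and one iteration gives $a=1-\|q\|_2^2/(4\eta)+o(1/\eta)$. Since $\ln|a|$ is subharmonic and bounded above,
\[
-\ln|a(-\rmi\eta)|\ge\frac{1}{\pi}\int\frac{\eta}{\lambda^2+\eta^2}\,(-\ln|a(\lambda)|)\,\rmd\lambda .
\]
Multiplying by $\eta$ and using monotone convergence gives $\int(-\ln|a|)\,\rmd\lambda\le\pi\|q\|_2^2/4$. Equation (\ref{eq:trace}) follows because $-\ln\cos(\vartheta/2)\ge\vartheta^2/8$.

If the bias field did not rotate, so that $\Delta=\Delta_0x$, we could set $s=t$ and $q=u$. Tipping every atom through at least $\Theta$ would then need
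\begin{equation}
A_{\rm rms}\ge\Theta\sqrt{\Delta_0T/\pi}=\Theta\sqrt{2\beta N}.
\label{eq:static}
\end{equation}
Comparison with (\ref{eq:sharp}) shows that for long pulses the rotation is an advantage: it lowers the necessary RF energy by a factor $N$.

To include the rotation, we divide the pulse into $4N$ quarter periods. Let $\vartheta_l$ be the tip angle of the $l$th propagator, let $E_l$ be the integral of $|u/\omega|^2\rmd\phi$ over that quarter, and put $E=\sum E_l=A_{\rm rms}^2/(2\pi N)$. For a given quarter we rotate the axes so that $|\phi|\le\pi/4$. On each line of constant $y$, equation (\ref{eq:model}) then has exactly the static form, with
\[
s=\beta\sin\phi,\qquad\lambda=x,\qquad
q=\frac{u\,\rme^{\rmi\beta y\cos\phi}}{\omega\beta\cos\phi},\qquad
\int|q|^2\,\rmd s\le\frac{\sqrt2\,E_l}{\beta}.
\]
Integrating (\ref{eq:trace}) over $|y|\le1$ and dividing by the area $\pi$ gives $\langle\vartheta_l^2\rangle\le4\sqrt2E_l/\beta$. Since $\vartheta(U)\le\sum\vartheta_l$,
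\[
\langle\vartheta(U)^2\rangle\le4N\sum_l\langle\vartheta_l^2\rangle
\le\frac{8\sqrt2}{\pi}\,\frac{A_{\rm rms}^2}{\beta}.
\]
This proves (\ref{eq:lower}), with no assumption on the strength of the field.

The constant can be sharpened for long pulses. For a {\it profile} $v(\phi)$ on one period, define
\[
f_v(x,y)=\int_0^{2\pi}v\,\rme^{-\rmi\chi}\,\rmd\phi .
\]
Let $G$ be the one-period propagator for $u=\omega v/n$, with $n$ a positive integer. Iterating the integral equation twice and using unitarity shows that $G$ and $\exp X[f_v/n]$ each lie within $\|v\|_1^2/(8n^2)$ of $1+X[f_v/n]$. Errors in a product of unitary matrices at most add, so
\begin{equation}
\|G^n-\exp X[f_v]\|\le\frac{\|v\|_1^2}{4n}\le\frac{\pi\|v\|_2^2}{2n}.
\label{eq:average}
\end{equation}

We next average $|f_v|^2$ with a suitable weight. The density $(2\pi)^{-1}(1-x^2-y^2)^{-1/2}$ on $D$ has the constant marginal $1/2$. Given $\delta>0$, we shrink it slightly and smooth it to obtain a smooth radial probability density $\rho$, supported in $D$, whose marginal $\mu(x)$ is at most $(1+\delta)/2$. The Fourier transform of $\rho$ at a wave vector of length $\xi$ is $\hat\mu(\xi)=\int\mu(x)\rme^{\rmi\xi x}\rmd x$, which decays rapidly. Hence
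\[
\int_D\rho\,|f_v|^2=\int\!\!\int v(\phi)\,v^*(\phi')\,
\hat\mu\!\left(2\beta\sin\frac{\phi-\phi'}{2}\right)\rmd\phi\,\rmd\phi' .
\]
This is a convolution form on the circle. Its eigenvalues, labelled by integers $k$, are
\[
\frac1\beta\int_{-\pi\beta}^{\pi\beta}\hat\mu\!\left(2\beta\sin\frac{\xi}{2\beta}\right)\rme^{\rmi k\xi/\beta}\,\rmd\xi
=\frac{2\pi\mu(k/\beta)+o(1)}{\beta}.
\]
The error is uniform in $k$ by dominated convergence, since $|2\beta\sin(\xi/2\beta)|\ge2|\xi|/\pi$ in the range of integration. For large $\beta$ it follows that $\int_D\rho|f_v|^2\le(1+2\delta)\pi\|v\|_2^2/\beta$.

Now suppose that $\vartheta(U)\ge\Theta-\epsilon$ on $D$, and let $v_k$ be $u/\omega$ in the $k$th period. By (\ref{eq:average}) with $n=1$, that period tips the spin through at most $|f_{v_k}|+\pi^2\|v_k\|_2^2/2$. We sum over $k$, average with $\rho$, and apply the Cauchy-Schwarz inequality to find
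\[
\Theta-\epsilon\le A_{\rm rms}\sqrt{\frac{1+2\delta}{2\beta}}+\frac{\pi A_{\rm rms}^2}{4N}.
\]
We may assume $A_{\rm rms}\le\Theta\sqrt{2\beta}$, so the last term vanishes as $N/\beta\to\infty$. Since $\delta$ is arbitrary, this is the lower bound in (II).

\section{Designing the coupling}
\label{sec:design}

The rms limit is reached by a comb of $2K+1$ equal tones,
\begin{equation}
u(t)=\frac{\Theta}{T}\sum_{k=-K}^{K}\rme^{\rmi k\omega t},\qquad
A_{\rm rms}=\Theta\sqrt{2K+1}.
\label{eq:comb}
\end{equation}
This is a band-limited version of the trains of \cite{Caravatti,Vitzthum}; what we add is its optimality. Writing $u=\omega v/N$, we see that $f_v/\Theta$ is a partial Fourier sum of $\rme^{-\rmi\chi}$ at $\phi=0$. Shifting the contour by $\pm\rmi s$ bounds the $k$th Fourier coefficient by $\exp(\beta\sinh s-|k|s)$ for any $s>0$. Therefore
\begin{equation}
|f_v-\Theta\rme^{\rmi\beta y}|\le
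2\Theta\,\frac{\exp[\beta\sinh s-(K+1)s]}{1-\rme^{-s}} .
\label{eq:tail}
\end{equation}
With $K=\lceil\beta+\sqrt\beta\,\rceil$ and $s=\beta^{-1/3}$ this tends to zero, while the error in (\ref{eq:average}) is $O(\beta/N)$. Replacing $\Theta$ in (\ref{eq:comb}) by an angle just above $\Theta-\epsilon$ completes the proof of (II).

The comb has $A_{\rm pk}\approx2\beta\Theta$, and no other long train of identical pulses has a better scaling. To see this, suppose that $u=\omega v/N$ in every period and that it produces $\exp X[\Theta]$, with $0<\Theta\le\pi$, $\nu=1$, $\epsilon\le\frac12\sin(\Theta/2)$ and $N\ge\beta^2/\epsilon$. If $A_{\rm pk}=2\pi\sup|v|$ is at most $\beta$, then (\ref{eq:average}) puts $\exp X[f_v]$ within $\epsilon$ of the target in norm. Comparing off-diagonal elements gives $|{\rm Re}(f_v\rme^{-\rmi\beta y})|\ge\sin(\Theta/2)$, and by continuity this real part has one sign on $D$. For any fixed weight $\rho$ as above,
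\[
\sin\frac\Theta2\le\left|\int_D\rho\,f_v\rme^{-\rmi\beta y}\right|
=\left|\int_0^{2\pi}v(\phi)\,\hat\mu\!\left(2\beta\sin\frac\phi2\right)\rmd\phi\right|
\le\frac{cA_{\rm pk}}{\beta}.
\]
Such trains therefore always need $A_{\rm pk}$ of order $\beta$ or more.

To reach (\ref{eq:upper}) we spread the field in time by using {\it chirps},
\begin{equation}
v(\phi)=\sqrt\beta\,g(\phi)\,\rme^{\rmi\beta P(\phi)},
\label{eq:chirp}
\end{equation}
with a smooth complex envelope $g$ and a real phase $P$, both independent of $\beta$. The integrand of $f_v$ then has the phase $\beta S$, where $S=P-x\sin\phi+y\cos\phi$. An atom is resonant when
\begin{equation}
P'(\phi)=x\cos\phi+y\sin\phi .
\label{eq:resonance}
\end{equation}
A chirp gives a coupling $f_v$ of order one, but imprints a curved phase front of order $\beta$. We shall cancel these fronts exactly.

Choose seven distinct angles $\alpha_j\in(0,2\pi)$, none equal to $\pi$, with $\sum_j\rme^{\rmi\alpha_j}=\nu$. For $\nu=0$ we take the regular heptagon $(4l+1)\pi/14$, $l=0,\ldots,6$. For $\nu=1$ we take $\pi/3$, $5\pi/3$ and the regular pentagon $(4l+1)\pi/10$, $l=0,\ldots,4$. The sweep law is
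\begin{equation}
P'(\phi)=\frac{M}{\sin(\phi/2)}\prod_{j=1}^{7}\sin\frac{\phi-\alpha_j}{2}.
\label{eq:sweep}
\end{equation}
Its zeros are simple. We can therefore choose small disjoint closed intervals $I_j\subset(0,2\pi)$ about the $\alpha_j$, avoiding $\pi$, and then a constant $M$ so large that $|P''|\ge2$ on each $I_j$ and $|P'|\ge2$ at its ends. For every point of $D$ we then have $|S''|\ge1$ on $I_j$, and (\ref{eq:resonance}) has exactly one solution $\phi_j(x,y)$ in the interior of $I_j$.

With $z=\rme^{\rmi\phi}$, multiplying (\ref{eq:resonance}) by $\rme^{7\rmi\phi/2}\sin(\phi/2)$ turns it into a polynomial equation of degree seven. The left side is a non-zero multiple of $\prod_j(z-\rme^{\rmi\alpha_j})$, while the right side contains only $z^2,\ldots,z^5$. The coefficients of $z^7$ and $z^6$, and hence the sum of the roots, do not depend on position. The $\rme^{\rmi\phi_j}$ are seven distinct roots, so
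\[
\sum_{j=1}^7\rme^{\rmi\phi_j(x,y)}=\nu\qquad\mbox{on }D.
\]
Let $\Psi_j(x,y)$ be the value of $S$ at $\phi_j$. Since $S$ is stationary there, $\nabla\Psi_j=(-\sin\phi_j,\cos\phi_j)$, and the seven gradients sum to $(0,\nu)$. By a choice of the integration constant of $P$ on $I_1$ we obtain
\begin{equation}
\Psi_1+\Psi_2+\cdots+\Psi_7=\nu y .
\label{eq:identity}
\end{equation}
Mathematically, this is an elementary case of Abel's addition theorem, as used in the geometry of webs \cite{Pereira}.

We use only envelopes $g$ supported in the interior of a single $I_j$. The stationary phase formula for one non-degenerate critical point \cite{Hormander} gives, uniformly on $D$,
\begin{equation}
f_v=b_j+O(1/\beta),\qquad
b_j=\left[\frac{2\pi\rmi}{S''(\phi_j)}\right]^{1/2}g(\phi_j)\,\rme^{\rmi\beta\Psi_j}.
\label{eq:stationary}
\end{equation}
We also allow the {\it mirrored} chirp $v(\phi+\pi)^*$, with $v$ extended periodically. Since $\chi(\phi+\pi)=-\chi(\phi)$, its coupling is $f_v^*$.

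For chirps, (\ref{eq:average}) can be improved to
\begin{equation}
\|G^n-\exp X[f_v]\|\le\frac{c\ln\beta}{n}\qquad(\beta\ge2).
\label{eq:chirpaverage}
\end{equation}
To prove this, put $w=v\rme^{-\rmi\chi}/n$. Define $R=\int_0^\phi w$ for $\phi<\phi_j$ and $R=-\int_\phi^{2\pi}w$ for $\phi>\phi_j$. Van der Corput's estimates \cite{Stein} bound $|\int g\rme^{\rmi\beta S}|$ by $c/\sqrt\beta$ on any interval where $|S''|\ge1$, and by $c/(\beta\min|S'|)$ on any interval where $S'$ is monotonic. Here $c$ depends only on $\sup|g|$ and $\int|g'|$. Thus
\[
|R|\le\frac cn\min\left(1,\frac{1}{\sqrt\beta\,|\phi-\phi_j|}\right),\qquad
J\equiv\int_0^{2\pi}|R||w|\,\rmd\phi\le\frac{c\ln\beta}{n^2}.
\]
On either side of $\phi_j$ we have $U'=(X[R]U)'-X[R]X[w]U$. Integrating up to $\phi_j$ gives $U(\phi_j)=1+O(1/n+J)$. Since $R$ drops by $f_v/n$ at $\phi_j$, integrating over the whole period gives $G=1+X[f_v/n]U(\phi_j)+O(J)$. Hence $G=\exp X[f_v/n]+O(n^{-2}\ln\beta)$, which implies (\ref{eq:chirpaverage}). The proof for a mirrored chirp is the same.

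A train of weak chirps therefore implements the {\it block} $\exp X[f_v]$. We combine blocks by the Lie bracket method of Li and Khaneja \cite{Li}, taking care that their number does not grow with $\beta$. Call a family of maps $V_\beta:D\to{\rm SU}(2)$ {\it reachable} if, for every tolerance, one finite list of chirps (that is, of envelopes and mirrorings) gives a product of blocks within that tolerance of $V_\beta$, on all of $D$ and for all sufficiently large $\beta$. Let ${\cal L}$ be the set of uniformly bounded ${\rm su}(2)$-valued families $Y$ for which $\rme^{sY}$ is reachable for every real $s$. The product formulae
\[
\fl \rme^{Y+Y'}=\lim_{k\to\infty}\left(\rme^{Y/k}\rme^{Y'/k}\right)^k,\qquad
\rme^{[Y,Y']}=\lim_{k\to\infty}\left(\rme^{Y/k}\rme^{Y'/k}\rme^{-Y/k}\rme^{-Y'/k}\right)^{k^2}
\]
converge at rates that depend only on $\|Y\|$ and $\|Y'\|$, however rapidly these matrices vary in space. Hence ${\cal L}$ is a real Lie algebra, and it is closed under uniform limits.

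Let ${\cal F}$ be the complex vector space of families $f$ such that $X[f]$ and $X[\rmi f]$ lie in ${\cal L}$. By (\ref{eq:stationary}) it contains every $b_j$ and $b_j^*$. Direct multiplication gives
\[
[[X[f_1],X[f_2]],X[f_3]]=-\frac12\,X[(f_1f_2^*-f_1^*f_2)f_3].
\]
Using this also with $\rmi f_1$ in place of $f_1$, we find that
\begin{equation}
f_1,f_2,f_3\in{\cal F}\quad\Longrightarrow\quad f_1f_2^*f_3\in{\cal F}.
\label{eq:triple}
\end{equation}
Three applications, with mirrored chirps in the even positions, show that $b_1b_2\cdots b_7\in{\cal F}$. By (\ref{eq:identity}) this product is
\[
\rme^{\rmi\nu\beta y}\,B(x,y)\prod_{j=1}^7g_j(\phi_j(x,y)),
\]
where $B$ is continuous, nowhere zero and independent of $\beta$.

Each $g_j$ may be any smooth function on the compact set $\phi_j(D)$. The products $\prod_jg_j(\phi_j)$ therefore span an algebra that contains the constants and is closed under conjugation. It also separates points: by (\ref{eq:resonance}) each value $\phi_j$ confines $(x,y)$ to a line, and the seven lines are not all parallel. By the Stone-Weierstrass theorem, ${\cal F}$ contains $\rme^{\rmi\nu\beta y}h$ for every continuous $h(x,y)$. For real $h$ we also have $[X[\rme^{\rmi\nu\beta y}],X[\rmi h\rme^{\rmi\nu\beta y}]]=\rmi h\sigma_z/2$. Thus ${\cal L}$ contains $\rme^{\rmi\nu\beta y\sigma_z/2}Y\rme^{-\rmi\nu\beta y\sigma_z/2}$ for every continuous $Y:D\to{\rm su}(2)$.

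Every pattern is a finite product of exponentials of such $Y$. Indeed, for a fine partition $0=s_0<\cdots<s_m=1$, each ratio $W(s_{i+1}x,s_{i+1}y)W(s_ix,s_iy)^{-1}$ is close to the identity and has a continuous logarithm. Hence one list of $L$ blocks gives the target to accuracy $\epsilon/2$ for all $\beta$ above some $\beta_0$. We devote $n=\lfloor N/L\rfloor\ge N/(2L)$ periods to each block and leave the field off for the remainder. By (\ref{eq:chirpaverage}) the added error is below $\epsilon/2$ once $N\ge C\ln\beta$, and
\[
A_{\rm pk}=\frac{2\pi N}{n}\max|v|\le4\pi L\sqrt\beta\,\max|g| .
\]

For $2\le\beta\le\beta_0$ we repeat the argument at a single value of $\beta$, allowing all smooth profiles. Narrow pulses put the plane waves $e_\alpha=\rme^{-\rmi\chi(\alpha)}$ in ${\cal F}$. By (\ref{eq:triple}), ${\cal F}$ contains $e_0$ times the algebra generated by the $e_\alpha^*e_{\alpha'}$. This algebra contains the constants, is closed under conjugation and separates points, so every pattern can again be approximated. A list that is accurate to $\epsilon/4$ at one $\beta$ is accurate to $\epsilon/2$ nearby. Finitely many lists therefore cover $[2,\beta_0]$, and they can be implemented using (\ref{eq:average}). Increasing $C$ completes the proof of (I).

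\section{Towards experimental conditions}
\label{sec:real}

We first evaluate the comb (\ref{eq:comb}) for the parameters of \cite{Martin}. We take $\beta=30$, $K=40$, $N=7$ ($T=1$~ms) and $\Theta=2\arctan(1/2)\approx0.9273$, which puts 41\% of the atoms in each trapped state. Equation (\ref{eq:tail}) with $s=0.8$ shows that $|f_v|$ is within 0.8\% of $\Theta$. The bound $1+(4/\pi^2)\ln(2K+1)$ on the Lebesgue constant \cite{Watson} gives $l\equiv\|v\|_1/(2N)<0.185$.

In the Dyson series for $G$, the odd orders are off-diagonal and the even orders diagonal. Hence $|G_{21}|$ is within $\sinh l-l<0.0011$ of $|f_v|/14$, and $|{\rm Im}\,G_{11}|\le\cosh l-1<0.0172$. It follows that $0.0646\le|G_{21}|\le0.0679$. Defining $\eta$ by $\cos\eta={\rm Re}\,G_{11}$, we have $\sin^2\eta<0.00491$, and so
\[
|(G^7)_{21}|=|G_{21}|\frac{\sin7\eta}{\sin\eta}\ge|G_{21}|(7-56\sin^2\eta)>0.4344 .
\]
Together with $\vartheta(G^7)\le14\arcsin|G_{21}|$, this gives $0.898<\vartheta<0.952$. The tip angle is thus within 0.03~rad of its target over the whole cloud. With the calibration of \cite{Martin} (72~mG for $\Omega/2\pi=50$~kHz), the field is 3.8~mG rms and 34~mG at its peak. The estimate there for an intense simple pulse was well above 850~mG.

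These numbers apply to the model, which keeps only the part of the Zeeman shift that is linear in position. The next term is proportional to $r_\perp^2+4z^2$, where $r_\perp$ is the radial displacement perpendicular to the bias field and $z$ is the axial displacement. It consists of a static shift and a second harmonic. For the 2.8~MHz Larmor frequency $\omega_{\rm L}/2\pi$ of \cite{Martin}, the static shift between the centre and the rim is $\Delta_0^2/(4\omega_{\rm L})\approx2\pi\times4$~kHz. This would spoil a bare 1~ms comb in that apparatus. Result (III) shows that such terms do not destroy the square-root scaling, and we now prove it.

We stay in the frame that removes only $\chi$, and put $\Phi(\phi)=\int_0^\phi(\zeta+\kappa)\,\rmd\phi'$. A period without RF gives the diagonal matrix $Z=\rme^{\rmi\pi\zeta\sigma_z}$. A period containing a weak chirp gives $ZG$, where $G$ is as before but with the envelope $g\rme^{-\rmi\Phi}$. Equations (\ref{eq:stationary}) and (\ref{eq:chirpaverage}) hold uniformly for this envelope. We remove $Z$ with a pair of adiabatic sweeps, as in \cite{Khaneja}.

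For each sweep we take $u=\omega\gamma\sqrt\beta\,g\rme^{\rmi\beta P}$ with $1\le\gamma\le\sqrt\beta$. Here $g\ge0$ is supported inside $I_1$ and equals one on an open interval containing $\phi_1(D)$. In the frame following the phase $\beta S$, the detuning is $\Lambda=\beta S'-\zeta-\kappa$. The level splitting is $\Gamma=(\Lambda^2+\gamma^2\beta g^2)^{1/2}$, and the mixing angle $\psi=\arccos(\Lambda/\Gamma)$ runs between 0 and $\pi$. The instantaneous eigenstates are coupled by $\psi'/2$ with the phase $\int\Gamma\,\rmd\phi$. One integration by parts bounds the non-adiabatic amplitude by a constant times
\[
\int\left|(\psi'/\Gamma)'\right|\rmd\phi+\sup|\psi'/\Gamma|\left(1+\int|\psi'|\,\rmd\phi\right).
\]
For large $\beta$, $\Lambda$ is monotonic and $\Lambda',\Lambda''=O(\beta)$. On the interval where $g=1$, $\psi$ is monotonic and $\psi'/\Gamma=-\gamma\sqrt\beta\,\Lambda'/\Gamma^3$. Since $\Gamma^{-3}$ has a single maximum, at most $(\gamma^2\beta)^{-3/2}$, both the size and the variation of $\psi'/\Gamma$ are $O(\gamma^{-2})$. On the rest of $I_1$ we have $|\Lambda|\ge c\beta$ and $\psi',\psi''=O(1)$, which contributes $O(1/\beta)=O(\gamma^{-2})$.

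A period containing this sweep is therefore within $O(\gamma^{-2})$ of an off-diagonal matrix $Q\in{\rm SU}(2)$. Any such matrix satisfies $QZQ=-Z^{-1}$. The four-period cycle of weak chirp, sweep, wait and sweep thus gives $-G+O(\gamma^{-2})$. An even number $n$ of cycles gives the block $\exp X[f]$, where $f=\int v\rme^{-\rmi\chi-\rmi\Phi}\rmd\phi$, with an error $O(n^{-1}\ln\beta+n\gamma^{-2})$. We make this as small as we wish by taking first $n$ and then $\gamma^2$ to be large multiples of $\ln\beta$. A fixed list of blocks then needs $N=O(\ln\beta)$ and $A_{\rm pk}=O(N\gamma\sqrt\beta)$, as claimed.

It remains to show that fixed lists suffice on $D\times[-\zeta_0,\zeta_0]$. Each coupling has acquired the factor $\rme^{-\rmi\Phi}$, evaluated at its resonance. The part due to $\kappa$ can be absorbed in $B$. The sevenfold products now show that ${\cal F}$ contains $\rme^{\rmi\nu\beta y}\rme^{-\rmi\zeta\tau}h$ for all continuous $h(x,y)$, where
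\[
\tau(x,y)=\phi_1-\tilde\phi_2+\phi_3-\tilde\phi_4+\phi_5-\tilde\phi_6+\phi_7
\]
and $\tilde\phi_j=\phi_j\pm\pi$ is the resonance of the mirrored chirp.

We add a second family of seven chirps, with the regular polygon among the $\alpha_j$ turned through a small angle $\xi$. This preserves $\sum\rme^{\rmi\alpha_j}$ and gives a second function $\tau'$. Because the polygon has five or seven vertices, the alternating sum of the $\alpha_j$ changes by an odd multiple of $\xi$, at most $7\xi$ in size. Also $\phi_j\to\alpha_j$ uniformly as $M\to\infty$. Taking $\xi$ small and then $M$ large for both families therefore ensures $0<|\tau'-\tau|<\pi/\zeta_0$ on $D$. By (\ref{eq:triple}), ${\cal F}$ contains $\rme^{\rmi\nu\beta y}\rme^{-\rmi\zeta\tau}$ times the span of the functions $h\,\rme^{\rmi k\zeta(\tau'-\tau)}$, with $k$ any integer. This span is an algebra that contains the constants, is closed under conjugation and separates the points $(x,y,\zeta)$. The rest of the argument of section~\ref{sec:design} applies unchanged, and (III) follows.

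A pattern independent of $\zeta$ cancels the static shifts. If instead $\zeta$ is monotonic in $z$ across the cloud, as it is when the gravitational sag is large, three-dimensional patterns can be written. For $\kappa=0$, the bound (\ref{eq:lower}) applied at $\zeta=0$ shows that the scaling in (III) is optimal up to the logarithm.

\section{Conclusions}

We have shown that, in the Rabi model of a TOP trap, a spatially uniform RF field can write any continuous pattern of spin rotations on a condensate. The least peak Rabi frequency scales as $\sqrt{\Delta_0/\omega}\,/T$. For uniform coupling with long pulses, an equal-amplitude comb attains the optimal rms constant.

The constant $C$ in (\ref{eq:upper}) has not been optimised and will be large for the sequences constructed here, so we do not claim that they outperform the comb at $\beta=30$. Atomic motion, interactions and the quadratic Zeeman shift remain outside the analysis, and will limit the usable duration in a condensate. Equation (\ref{eq:model}) also describes laser-driven ions with excess micromotion \cite{Berkeland}, with $(x,y)$ labelling the amplitude and phase of the modulation. Pulses there routinely span many drive periods, which is the regime in which our bounds are attained.

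\section*{References}
\begin{thebibliography}{99}
\bibitem{Mewes} Mewes M-O {\it et al} 1997 {\it Phys. Rev. Lett.} {\bf 78} 582
\bibitem{Martin} Martin J L, McKenzie C R, Thomas N R, Warrington D M and Wilson A C 1999 RF coupling of a Bose-Einstein condensate in a TOP trap, arXiv:cond-mat/9912045
\bibitem{Petrich} Petrich W, Anderson M H, Ensher J R and Cornell E A 1995 {\it Phys. Rev. Lett.} {\bf 74} 3352
\bibitem{Caravatti} Caravatti P, Bodenhausen G and Ernst R R 1983 {\it J. Magn. Reson.} {\bf 55} 88
\bibitem{Vitzthum} Vitzthum V, Caporini M A, Ulzega S and Bodenhausen G 2011 {\it J. Magn. Reson.} {\bf 212} 234
\bibitem{Kervern} Kervern G, Pintacuda G and Emsley L 2007 {\it Chem. Phys. Lett.} {\bf 435} 157
\bibitem{Pell} Pell A J {\it et al} 2011 {\it J. Chem. Phys.} {\bf 134} 024117
\bibitem{Multi} Low-power broadband NMR of paramagnetic materials at 111 kHz-MAS, HAL record hal-01577307
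\bibitem{Bohlen} B\"ohlen J-M, Rey M and Bodenhausen G 1989 {\it J. Magn. Reson.} {\bf 84} 191
\bibitem{Khaneja} Khaneja N and Kumar A 2016 Broadband excitation by method of double sweep, arXiv:1611.08831
\bibitem{Li} Li J-S and Khaneja N 2006 {\it Phys. Rev.} A {\bf 73} 030302(R)
\bibitem{Beauchard} Beauchard K, Coron J-M and Rouchon P 2010 {\it Commun. Math. Phys.} {\bf 296} 525
\bibitem{Pauly} Pauly J, Nishimura D and Macovski A 1989 {\it J. Magn. Reson.} {\bf 81} 43
\bibitem{Williams} Williams J E and Holland M J 1999 {\it Nature} {\bf 401} 568
\bibitem{Ruostekoski} Ruostekoski J and Anglin J R 2001 {\it Phys. Rev. Lett.} {\bf 86} 3934
\bibitem{Majorana} Majorana E 1932 {\it Nuovo Cimento} {\bf 9} 43
\bibitem{Epstein} Epstein C L 2004 {\it J. Magn. Reson.} {\bf 167} 185
\bibitem{Pereira} Pereira J V and Pirio L 2015 {\it An Invitation to Web Geometry} (Cham: Springer)
\bibitem{Hormander} H\"ormander L 1990 {\it The Analysis of Linear Partial Differential Operators I} 2nd edn (Berlin: Springer) section 7.7
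\bibitem{Stein} Stein E M 1993 {\it Harmonic Analysis} (Princeton: Princeton University Press) chapter VIII
\bibitem{Watson} Watson G N 1930 {\it Q. J. Math.} {\bf 1} 310
\bibitem{Berkeland} Berkeland D J, Miller J D, Bergquist J C, Itano W M and Wineland D J 1998 {\it J. Appl. Phys.} {\bf 83} 5025
\end{thebibliography}

\end{document}
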